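\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Invariant Seminorms and Asymptotic Finite-Dimensionality in Reflexive Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a power bounded operator $T$ on a reflexive Banach space.
Storozhuk proved that if the orbits of all unit vectors come infinitely
often within a fixed distance $\alpha<1$ of one compact set, then the
subspace $\{x\mid T^nx\to0\}$ has finite codimension. We give a short
proof, which consists of two applications of an elementary inequality for
invariant seminorms. It also produces an invariant complement and covers
one-parameter semigroups.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $T$ is a linear operator on a complex Banach space $X\ne0$, and
$\|T^n\|\le C$ for all $n\ge0$. We write $\rho$ for the distance in $X$ and
put $\Gamma=\{\lambda\in\mathbb C\mid|\lambda|=1\}$ and
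$X_0=\{x\mid T^nx\to0\}$. The letter $E$ stands for the algebraic linear
span of the subspaces $\ker(T-\lambda I)$, $\lambda\in\Gamma$.

We study the following condition: there are a nonempty compact set
$K\subset X$ and a number $\alpha<1$ such that
$$
\liminf_{n\to\infty}\rho(T^nx,K)\le\alpha\quad\text{whenever }\|x\|=1.
\eqno(*)
$$

When $\rho(T^nx,K)\to0$ on the unit ball, $X_0$ has a finite-dimensional
invariant complement. This is due to Lasota, Li and Yorke [1] for Markov
operators, and to V\~u [2] and Sine [3] in general. Storozhuk [4] replaced
the limit by the lower limit. Emel'yanov and Wolff [5] obtained
$\operatorname{codim}X_0<\infty$, a property called {\it asymptotic
finite-dimensionality}, from the version of $(*)$ with the upper limit.
Emel'yanov [6, 1.3.33] asked whether $(*)$ itself is enough. Storozhuk
showed that it is for reflexive $X$ [7, Theorem~2.3]. He later proved that
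it is enough in every Banach space if $\alpha<1/2$, but not in
general~[8].

Our purpose is to reprove the theorem of [7]; see Theorem~2.2 below. Its
original formulation also involves the following notion, which plays no
part in our argument.

{\bf Definition 1} [7]. A vector $x$ is {\it $\varepsilon$-slow} if
$\|T^nx\|>1-\varepsilon$ for all $n\ge0$ and
$\|Tx-\lambda x\|<\varepsilon$ for some $\lambda\in\Gamma$. The operator
{\it has many slow vectors} if, for each $\varepsilon>0$, there are
subspaces of every finite dimension in which all unit vectors are
$\varepsilon$-slow.

The proof in [7] uses semi-Fredholm theory to find large spheres of slow
vectors for an auxiliary isometry, and carries these spheres back to $X$.
It then iterates $(*)$ to build an attracting set, bounds the dimension of
the eigenspaces by the Kre\u\i n--Krasnosel'ski\u\i--Milman theorem, and
shows that Ces\`aro means flatten the spheres.

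We factor out all of $E$ at the outset. A single point of the ordinary
spectrum then gives a contradiction, and so neither Fredholm theory nor
the spheres are needed. One inequality, proved in Section~1, replaces both
the attracting set and the Kre\u\i n--Krasnosel'ski\u\i--Milman theorem.
Besides this inequality, Section~2 uses only the spectral radius formula,
the spectral mapping theorem for polynomials, and the mean ergodic theorem.

Some ingredients are borrowed. Turning $T$ into an isometry by means of the
limiting size of its orbits is a standard device; see Lyubich and V\~u [9],
and also [7]. The idea of testing a spectral point of this isometry with
Ces\`aro means, which converge uniformly on $K$, comes from [7]. Our
inequality is the counterpart, for seminorms, of the geometric series in
[7, Lemma~2.1].

\section{Invariant Seminorms}

{\bf Definition 2}. A seminorm $q$ on $X$ is {\it invariant} if it is
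continuous and $q(Tx)=q(x)$ for all $x$. We put
$\|q\|=\sup_{\|x\|=1}q(x)<\infty$.

{\bf Example}. For a linear subspace $F\subset X$, not necessarily closed,
put
$$
p(x)=\limsup_{n\to\infty}\|T^nx\|,\qquad p_F(x)=\inf_{y\in F}p(x-y).
$$
These are seminorms, and $p_F(x)\le p(x)\le C\|x\|$. The seminorm $p$ is
invariant and has kernel $X_0$. The seminorm $p_F$ vanishes on $F$. It is
invariant if $TF=F$, because then $p_F(Tx)=\inf_{y\in F}p(Tx-Ty)=p_F(x)$.

\medskip
{\bf Lemma 1.1}. {\it Assume $(*)$. If an invariant seminorm $q$ vanishes
on a subspace $F$, then}
$$
q(x)\le\frac{\max_Kq}{1-\alpha}\;p_F(x)\qquad(x\in X).
\eqno(1.1)
$$

{\it Proof}. For $\|x\|=1$ and every $n$, the triangle inequality gives
$$
q(x)=q(T^nx)\le\max\nolimits_Kq+\|q\|\,\rho(T^nx,K).
$$
Take the lower limit in $n$ and then the supremum over $x$. We get
$\|q\|\le\max_Kq+\alpha\|q\|$, that is,
$$
(1-\alpha)\|q\|\le\max\nolimits_Kq.
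\eqno(1.2)
$$
For $x\in X$ and $y\in F$ we also have
$q(x)=q(T^n(x-y))\le\|q\|\,\|T^n(x-y)\|$. Hence $q\le\|q\|\,p_F$, and (1.1)
follows. \qed

\section{The Splitting in a Reflexive Space}

Recall the mean ergodic theorem [10, \S\,2.1]: if $A$ is a power bounded
operator on a reflexive space, then $\frac1m\sum_{k=0}^{m-1}A^k$ converges
strongly to a bounded projection onto $\ker(A-I)$. The means are uniformly
bounded, so the convergence is uniform on compact sets.

We first show that $E$ is dense in $X$ for the seminorm $p$, and then that
finitely many eigenvectors suffice.

\medskip
{\bf Lemma 2.1}. {\it If $X$ is reflexive and $(*)$ holds, then $p_E=0$.}

{\it Proof}. Otherwise the completion of $X/\ker p_E$ in the norm $p_E$ is
a nonzero Banach space. Since $TE=E$, the operator $T$ induces a linear
isometry $V$ of this space into itself. The spectral radius of $V$ is $1$,
so there is $\lambda\in\operatorname{Sp}(V)\cap\Gamma$. Put
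$s_m(z)=\frac1m\sum_{k=0}^{m-1}(z/\lambda)^k$. Then $1=s_m(\lambda)$ lies
in the spectrum of $s_m(V)$, whence $\|s_m(V)\|\ge1$.

By the mean ergodic theorem for $T/\lambda$, the operators $s_m(T)$
converge uniformly on $K$ to an operator $P$ with range in $E$. The
seminorm $x\mapsto p_E(s_m(T)x)$ is invariant and vanishes on $E$, because
$s_m(T)$ commutes with $T$ and maps $E$ into $E$. Applying Lemma~1.1 to it
with $F=E$, we obtain
$$
1\le\|s_m(V)\|\le\frac{\max_{a\in K}p_E(s_m(T)a)}{1-\alpha}
\le\frac{C}{1-\alpha}\max_{a\in K}\|s_m(T)a-Pa\|.
$$
The right-hand side tends to $0$ as $m\to\infty$, a contradiction. \qed

\medskip
{\bf Theorem 2.2}. {\it If $X$ is reflexive and $(*)$ holds, then
$X=X_0+L$ for a finite-dimensional subspace $L\subset E$. In particular,
$\operatorname{codim}X_0<\infty$, and $T$ does not have many slow vectors.}

{\it Proof}. By Lemma~2.1, the open sets $\{x\mid p(x-y)<1-\alpha\}$,
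$y\in E$, cover $K$. Choose a finite subcover. Its centers $y$ lie in a
subspace $L$ spanned by finitely many eigenvectors with eigenvalues in
$\Gamma$. Then $TL=L$ and $\max_Kp_L<1-\alpha$. Lemma~1.1 with $q=p_L$ and
$F=L$ gives $p_L\le\theta p_L$ with $\theta<1$, and so $p_L=0$.

Thus the image of $L$ is dense in the normed space $(X/X_0,p)$. Being
finite-dimensional, it is also closed. Hence $X=X_0+L$.

Finally, a subspace of dimension greater than $\dim L$ contains a unit
vector from $X_0$, and such a vector is not $\varepsilon$-slow for any
$\varepsilon<1$. \qed

\medskip
{\bf Remark 1}. In fact $L=E$ and $X=X_0\oplus E$. To see this, it suffices
to check that $X_0\cap E=0$. Let $y_1+\dots+y_r\in X_0$, where
$Ty_j=\lambda_jy_j$ and the $\lambda_j\in\Gamma$ are distinct. Applying
$\prod_{i\ne j}(T-\lambda_iI)$, we find that $y_j\in X_0$, and so $y_j=0$.

{\bf Remark 2}. As in [7], reflexivity serves only to make the means of
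$T/\lambda$ converge strongly for each $\lambda\in\Gamma$. The proof works
in any complex Banach space under this assumption. That such an assumption
turns finite codimension into a splitting was shown in [5].

\medskip
The result for continuous time, also stated in [7], follows with the same
range of $\alpha$.

\medskip
{\bf Theorem 2.3}. {\it Let $(T_t)_{t\ge0}$ be a bounded semigroup on a
reflexive space $X$, strongly continuous for $t>0$. Suppose that $K$ is
compact and $\liminf_{t\to\infty}\rho(T_tx,K)\le\alpha<1$ whenever
$\|x\|=1$. Then $\{x\mid T_tx\to0\}$ has a finite-dimensional complement
invariant under the semigroup.}

{\it Proof}. Put $T=T_1$. Since the semigroup is bounded, the subspace in
question is $X_0$. The set $K'=\{T_sa\mid 1\le s\le2,\ a\in K\}$ is
compact. If $q$ is an invariant seminorm for $T$, then $s\mapsto q(T_sx)$
has period $1$. Therefore the continuous seminorm
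$\tilde q(x)=\max_{1\le s\le2}q(T_sx)$ dominates $q$ and is invariant under
every $T_t$. The proof of (1.2), with $t$ in place of $n$, gives
$$
(1-\alpha)\|q\|\le(1-\alpha)\|\tilde q\|\le\max\nolimits_K\tilde q
=\max\nolimits_{K'}q.
$$
So (1.2) holds for $T$ with $K'$ in place of $K$. The proof of Theorem~2.2
used $(*)$ only through (1.2). Hence $X=X_0\oplus E$ and $\dim E<\infty$.
Each $T_t$ commutes with $T$ and therefore maps $E$ into itself. \qed

\end{document}
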